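# Ricci Flow Conjugation on the Einstein Constraint Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ricci flow conjugation averages an Einstein initial data set by heat flows along a Ricci flow. It preserves the dominant energy condition for the averaged matter fields, but these fields no longer solve the constraints. We control this defect in dimension three. If the extrinsic curvature evolves by the covariant heat equation, the constraints hold with the averaged matter, the variance of the mean curvature, and a backreaction whose energy $\varepsilon$ and momentum $B$ satisfy $|B|\le\sqrt3\,\varepsilon$. The inequality has three properties: *(i)* It requires no smallness assumption or curvature bound, and it persists through the singularities of the flow; *(ii)* It lifts the Ricci flow of every expanding data set to exact solutions of the constraints that obey the dominant energy condition; *(iii)* Its constant is optimal, and the Lichnerowicz heat flow satisfies no inequality of this kind.

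## 1. Introduction

An averaging procedure for relativistic cosmology should turn initial data into smoother initial data, with physically admissible sources. The proposal to use the Ricci flow for this purpose goes back to Carfora and Marzuoli [6]. Its main difficulty is that the constraints are nonlinear and do not commute with averaging.

Let $\Sigma$ be a closed connected three-manifold, and set $8\pi G=1$. Given a metric $g$ and a symmetric bilinear form $K$, write $H=\operatorname{tr}_gK$ and $A=K-\frac13Hg$. For a fixed cosmological constant $\Lambda$, put

$$
\varrho[g,K]:=\tfrac12R-\Lambda+\tfrac13H^2-\tfrac12|A|^2,\qquad
J[g,K]:=\operatorname{div}A-\tfrac23\,dH. \tag{1.1}
$$

An *initial data set* is a smooth quadruple $\mathcal C=(g,K,\varrho,J)$ satisfying the constraints $\varrho=\varrho[g,K]$, $J=J[g,K]$ and the dominant energy condition $\varrho\ge|J|$.

In Carfora's Ricci flow conjugation [4] (see also [7]), the metric follows a Ricci flow of bounded geometry, while $\varrho$, $J$ and $K$ follow the scalar, Hodge and Lichnerowicz heat equations. By [4, Theorem 1.5], the inequality $\varrho(\beta)\ge|J(\beta)|$ is preserved and a relative entropy of the matter decreases. That theorem does not estimate the sources $\varrho[g(\beta),K(\beta)]$ and $J[g(\beta),K(\beta)]$ which the averaged geometry actually requires.

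Carfora and Buchert [5] introduced the differences between the two sets of sources as backreaction fields, and left the analysis of the momentum part open. The closest estimate known to us is due to Tenan [17]. For asymptotically flat data that are small, of size $\epsilon$, he bounds the violation of the dominant energy condition along the Ricci–Lichnerowicz flow by $C\epsilon$ in $L^1$. Positivity of backreaction is also known in the high-frequency limit [3, 9].

We prove a sharp pointwise inequality that holds for arbitrary data and at every averaging scale. Its setting is the following.

**Definition 1.1** (*Fiducial flow*). A fiducial flow for $\mathcal C$ is either a smooth solution of $\partial_\beta g=-2\operatorname{Ric}$ on $\Sigma$ starting at $g$ or, when $\Sigma$ is orientable, the Ricci flow through singularities starting at $g$ [11, 1]. The latter is defined for all $\beta\ge0$, although its slices may become empty.

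Let $D_\beta$ be Uhlenbeck's time derivative [10], and $\Delta$ the rough Laplacian:

$$
D_\beta U_{j_1\dots j_p}:=\partial_\beta U_{j_1\dots j_p}+\sum_aR_{j_a}{}^{k}\,U_{j_1\dots k\dots j_p},\qquad \bigcirc:=D_\beta-\Delta .
$$

**Definition 1.2** (*Covariant conjugation*). The physical data evolve along the fiducial flow by

$$\bigcirc\varrho=0,\qquad\bigcirc J=0,\qquad\bigcirc K=0,$$

where the solutions are taken to be bounded. On a smooth flow over $[0,\beta^*]$, reference data $(\overline\varrho,\overline J)$ given at $\beta^*$ evolve in $\eta=\beta^*-\beta$ by the conjugate operator $\bigcirc^*:=-D_\beta-\Delta+R$.

**Remark 1.3.** On functions and one-forms, $\bigcirc$ is the Hodge heat operator. The matter flows are therefore those of [4], and [4, Theorem 1.5] applies to them unchanged. Only the evolution of $K$ is different. Theorem 1.7 shows that this change is necessary.

**Definition 1.4** (*Backreaction fields*). Let $W$ be the bounded solution of $\bigcirc W=0$ with $W(0)=H^2$. The variance of the mean curvature at scale $\beta$ is $v:=W-H(\beta)^2$. The fields $\varepsilon$ and $B$ are defined by

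$$
\varrho[g(\beta),K(\beta)]=\varrho(\beta)+\varepsilon-\tfrac13v,\qquad
J[g(\beta),K(\beta)]=J(\beta)+B. \tag{1.2}
$$

The term $-\frac13v$ is a heat kernel version of the expansion variance in Buchert's averaged Hamiltonian constraint [2]. It vanishes identically when $H$ is constant.

### 1.1 Outline of the paper

Let $H_-$ and $H_+$ be the minimum and maximum of the initial mean curvature. The central result is the following.

**Theorem 1.5** (*Sharp energy inequality*). *For every initial data set, and at every point of its fiducial flow,*

$$
|B|\le\sqrt3\,\varepsilon,\qquad 0\le v\le(H_+-H)(H-H_-). \tag{1.3}
$$

*On a smooth flow, the first inequality is strict for $\beta>0$ unless the initial metric is flat and $A$ is parallel. If $H$ is constant, then*

$$
\big|J[g(\beta),K(\beta)]\big|\le\sqrt3\;\varrho[g(\beta),K(\beta)]. \tag{1.4}
$$

The factor $\sqrt3$ can be absorbed by damping the averaged extrinsic curvature. This produces initial data sets whose metric is exactly the Ricci flow metric, with $\Lambda$ unchanged.

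**Theorem 1.6** (*Conjugation along the constraint manifold*).

*(i) Suppose $H_->0$. Let $J_+=\max_\Sigma|J|$, and fix*

$$h>h_0:=H_++\tfrac12(H_+-H_-)+\frac{3J_+}{2H_-}.$$

*There is a constant $C$ such that, whenever $0\le\theta\le\max\{1/\sqrt3,\,1-C\beta\}$, the tensor*

$$K_\theta(\beta):=\theta K(\beta)+\tfrac13(1-\theta)\,h\,g(\beta)$$

*satisfies*

$$
\varrho[g,K_\theta]-\varrho(\beta)\ \ge\ \big|J[g,K_\theta]-J(\beta)\big|. \tag{1.5}
$$

*Consequently there is a smooth function $\theta(\beta)\in[1/\sqrt3,1]$, with $\theta(0)=1$, for which $\beta\mapsto(g(\beta),K_{\theta(\beta)}(\beta))$ starts at $\mathcal C$ and obeys the dominant energy condition along the entire fiducial flow.*

*(ii) If $H$ is any constant, then $\big(g(\beta),\,\theta A(\beta)+\frac13Hg(\beta)\big)$ obeys the dominant energy condition for all $\beta$ and all $0\le\theta\le1/\sqrt3$.*

By (1.5), the sources in (i) are the averaged matter of [4] plus a second component that also obeys the dominant energy condition. Small values of $\theta$ would discard most of the information in $K$. The theorem says that $\theta$ never has to fall below $1/\sqrt3$, however large the curvature becomes.

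To compare different evolutions of $K$, write $V=\operatorname{div}K$. Consider the operators $\mathcal L$ which act on trace-free tensors by $\mathcal LK=\Delta K+\mathcal EK$, where, for real constants $c_0,\dots,c_5$,

$$
\begin{aligned}
\mathcal EK={}&c_0\Delta K+c_1(\nabla_iV_j+\nabla_jV_i)+c_2(\operatorname{div}V)g\\
&+c_3(\operatorname{Ric}\circ K+K\circ\operatorname{Ric})+c_4\langle\operatorname{Ric},K\rangle g+c_5RK .
\end{aligned}\tag{1.6}
$$

The Lichnerowicz heat equation has the form $D_\beta K=\mathcal LK$, with $(c_0,\dots,c_5)=(0,0,0,-2,2,1)$.

**Theorem 1.7** (*Optimality*).

*(i) The constant $\sqrt3$ in (1.3) and (1.4) cannot be decreased, and the constant $1/\sqrt3$ in Theorem 1.6(ii) cannot be increased. This is already the case for data on $S^3$ with $H=0$ and $\Lambda=0$.*

*(ii) Let $D_\beta K=\mathcal LK$ at $\beta=0$. Suppose that there is $\gamma>0$ such that, for every $\Lambda$ and every initial data set with $H=0$,*

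$$\big|J[g,K]-J(\beta)\big|\le\gamma\,\big(\varrho[g,K]-\varrho(\beta)\big)$$

*for small $\beta$. Then $\mathcal E=0$ and $\gamma\ge\sqrt3$.*

*(iii) In dimensions $n\ge4$, the covariant conjugation satisfies the inequality in (ii) for no $\gamma$.*

The last result extends the entropy monotonicity of [4] to all the averaged fields. It also bounds the total backreaction in terms of the scale $\eta$.

**Theorem 1.8** (*Entropy and balance functionals*). *Let the fiducial flow be smooth on $[0,\beta^*]$. Let the reference data satisfy $\overline\varrho\ge|\overline J|$, and let $d\overline\varrho:=\overline\varrho\,d\mu$ have mass one.*

*(i) For every smooth convex $O(3)$-invariant function $\Phi$, the integral $\int\Phi(\varrho,J,K)\,d\overline\varrho$ is non-increasing in $\beta$.*

*(ii) The functional $\mathcal B(\beta):=\int\big(\varepsilon\overline\varrho-\frac1{\sqrt3}\langle B,\overline J\rangle\big)\,d\mu$ is non-decreasing.*

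*(iii) For $\eta>0$,*

$$
\frac1{\sqrt3}\int|B|\,d\overline\varrho\le\int\varepsilon\,d\overline\varrho\le\frac3{4\eta}-\Lambda+\Big[\int\big(\tfrac13H^2-\varrho\big)\,d\overline\varrho\Big]_{\beta=0}.
$$

Section 2 collects the properties of $\bigcirc$. Section 3 contains the main identity and the proof of Theorem 1.5. Sections 4, 5 and 6 prove Theorems 1.6, 1.7 and 1.8, and Section 7 discusses their scope.

## 2. Covariant Ricci flow conjugation

We compute in orthonormal frames and sum over repeated indices. Our curvature conventions are $[\nabla_p,\nabla_i]V_j=R_{pijq}V_q$ and $R_{iq}=R_{pipq}$.

### 2.1 The covariant heat operator

Since $D_\beta g=0$, the operator $\bigcirc$ commutes with contractions. In particular, $\bigcirc H=0$ and $\bigcirc A=0$. We recall its commutator with $\nabla$, which is standard.

**Lemma 2.1** (*Commutation rule*). *For every tensor $U$,*

$$
\bigcirc\nabla_iU_{j_1\dots j_m}=\nabla_i\bigcirc U_{j_1\dots j_m}+2\sum_aR_{ipj_aq}\nabla_pU_{j_1\dots q\dots j_m}. \tag{2.1}
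$$

*Proof.* It suffices to treat a one-form $V$, since each index of $U$ contributes in the same way. From $\partial_\beta\Gamma^k_{ij}=-\nabla_iR_{jk}-\nabla_jR_{ik}+\nabla_kR_{ij}$ we get

$$
D_\beta\nabla_iV_j-\nabla_iD_\beta V_j=R_{iq}\nabla_qV_j+(\nabla_jR_{iq}-\nabla_qR_{ij})V_q .
$$

The Ricci identity gives

$$
\Delta\nabla_iV_j-\nabla_i\Delta V_j=R_{iq}\nabla_qV_j+2R_{pijq}\nabla_pV_q+(\nabla_pR_{pijq})V_q .
$$

Subtract, and use the Bianchi identity $\nabla_pR_{pijq}=\nabla_jR_{iq}-\nabla_qR_{ij}$. ∎

For a tensor $U$ and $\delta>0$, put $f=(|U|^2+\delta^2)^{1/2}$. Then $|\nabla f|\le|\nabla U|$, and

$$f\bigcirc f=\langle U,\bigcirc U\rangle-|\nabla U|^2+|\nabla f|^2 .$$

This gives Kato's inequality

$$
\bigcirc(|U|^2+\delta^2)^{1/2}\le|\bigcirc U|. \tag{2.2}
$$

### 2.2 Heat flows through singularities

After rescaling $g$, a flow through singularities is a singular Ricci flow $\mathcal M$ in the sense of Kleiner and Lott [11]. It is a smooth Ricci flow spacetime, possibly with incomplete slices, which agrees with the classical flow for small $\beta$. We use two of its properties, each valid for every finite $T$.

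- **(S1)** The scalar curvature is bounded below and proper on $\mathcal M_{\le T}$.
- **(S2)** There is $c>0$ such that every $x\in\mathcal M_{\le T}$ with $R(x)\ge1/c$ has a backward parabolic neighborhood of radius $cR(x)^{-1/2}$ which is a relatively compact product region, and on which $|\mathrm{Rm}|\le R(x)/c$.

Property (S1) is part of the definition. Property (S2) is the bounded geometry at the curvature scale that follows from (S1), Hamilton–Ivey pinching and the canonical neighborhood assumption [11].

The next lemma is classical for smooth flows. Scalar versions on singular flows appear in [11, 12, 13].

**Lemma 2.2** (*Maximum principle and bounded solutions*).

*(a) If a smooth function $u$ on $\mathcal M_{\le T}$ is bounded below and $\bigcirc u\ge0$, then $u\ge\min_{\beta=0}u$.*

*(b) Every smooth tensor $U_0$ on $\Sigma$ has a unique bounded evolution satisfying $\bigcirc U=0$. Moreover, $|U|\le\max|U_0|$, and $|\nabla U|\le C_T(1+|R|)^{1/2}$ on $\mathcal M_{\le T}$.*

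*Proof.* (a) Choose a constant $C$ such that $F:=R+C+\beta\ge1$. The function $F$ is proper, and $\bigcirc F=2|\operatorname{Ric}|^2+1>0$. For $\delta>0$, the strict supersolution $u+\delta F$ attains its minimum, and it can do so only at $\beta=0$. Let $\delta\to0$.

(b) Uniqueness and the bound on $|U|$ follow from (a), because $\bigcirc|U|^2=-2|\nabla U|^2$.

For existence, fix $T$ and a large $k$. By (S1), there is a partition $\{\beta_i\}$ of $[0,T]$ with the following property. Every worldline that meets $\{R\le k+2\}$ during $[\beta_i,\beta_{i+1}]$ is defined on that whole interval, and $R$ varies by less than $\frac12$ along it.

Choose smooth compact domains $N_i\subset\mathcal M_{\beta_i}\cap\{R<k+2\}$ whose interiors contain $\mathcal M_{\beta_i}\cap\{R\le k+1\}$. Starting from $U_0$, solve $\bigcirc U=0$ successively on the regions $N_i\times[\beta_i,\beta_{i+1}]$, with zero boundary values. At each $\beta_i$, multiply the previous solution by a cutoff with values in $[0,1]$ that equals one on $\{R\le k\}$ and is supported in $\{R<k+\frac12\}$. The result is a smooth solution on $\{R<k\}$, bounded by $\max|U_0|$. Local parabolic estimates give a convergent subsequence as $k\to\infty$.

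Finally, (2.1) gives

$$\bigcirc|\nabla U|^2\le-2|\nabla^2U|^2+C|\mathrm{Rm}|\,|\nabla U|^2 .$$

Combined with $\bigcirc|U|^2=-2|\nabla U|^2$, the local Bernstein–Shi estimate [16] on the neighborhoods in (S2) yields $|\nabla U|\le CR^{1/2}$ where $R\ge1/c$. The remaining region is compact. ∎

Applying (a) and (2.2) to $\varrho-(|J|^2+\delta^2)^{1/2}$ shows that

$$
\varrho(\beta)\ge|J(\beta)| \tag{2.3}
$$

on every fiducial flow. Similarly, $H_-\le H(\beta)\le H_+$.

**Remark 2.3.** Lemma 2.2, and with it (1.3), also holds on a complete noncompact flow of bounded curvature, provided $K$, $\nabla K$, $\varrho$ and $J$ are initially bounded. In (a) one takes $F=f+C\beta$, where $f$ is a distance-like function with bounded Hessian [8, Chapter 12]. In (b) one exhausts by fixed compact domains and uses the Bernstein–Shi estimate up to $\beta=0$. This covers asymptotically flat data of any size, for as long as the curvature stays bounded.

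## 3. The backreaction fields

Write $T_{pjq}:=\nabla_pA_{jq}$. This tensor is symmetric and trace-free in its last two indices.

**Lemma 3.1** (*Evolution of the backreaction*). *The fields $\varepsilon$ and $B$ vanish at $\beta=0$ and satisfy*

$$
\bigcirc\varepsilon=S:=|\operatorname{Ric}|^2+|T|^2,\qquad
\bigcirc B_l=Q_l:=2R_{pq}T_{pql}+2R_{jplq}T_{pjq}. \tag{3.1}
$$

*Proof.* By (1.1) and (1.2),

$$
\varepsilon=\tfrac12R-\tfrac12|A|^2+\tfrac13W-\Lambda-\varrho,\qquad
B=\operatorname{div}A-\tfrac23\,dH-J. \tag{3.2}
$$

Both expressions vanish initially, by the constraints. The first equation in (3.1) follows from $\bigcirc R=2|\operatorname{Ric}|^2$ and $\bigcirc|A|^2=-2|T|^2$. By (2.1), we have $\bigcirc\, dH=0$ and

$$
\bigcirc\nabla_iA_{jl}=2R_{ipjq}T_{pql}+2R_{iplq}T_{pjq}.
$$

Contracting $i$ with $j$ gives the second equation. ∎

The equation for $\varepsilon$ resembles the monotonicity of $R-\alpha|\nabla\phi|^2$ in the harmonic Ricci flow [14]. The new ingredient is that, in dimension three, the source $S$ also dominates $Q$. Let $G=\operatorname{Ric}-\frac12Rg$.

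**Lemma 3.2** (*Sum of squares*). *For each unit vector $\nu$ there is a tensor $M$, linear in $\operatorname{Ric}$ and symmetric and trace-free in its last two indices, such that*

$$
S-\frac1{\sqrt3}\langle Q,\nu\rangle=\Big|T-\frac M{\sqrt3}\Big|^2+|G(\nu)|^2+\frac{R^2}6 . \tag{3.3}
$$

*In particular, $|Q|\le\sqrt3\,S$.*

*Proof.* Put $P=\operatorname{Ric}-\frac14Rg$. In dimension three,

$$R_{jplq}=P_{jl}\delta_{pq}+P_{pq}\delta_{jl}-P_{jq}\delta_{pl}-P_{pl}\delta_{jq}.$$

Therefore

$$
\tfrac12Q_l=(R_{pq}+P_{pq})T_{pql}+P_{jl}T_{ppj}-P_{jq}T_{ljq}. \tag{3.4}
$$

Take $\nu$ as the third frame vector, and let $a,b,c\in\{1,2\}$. Write

$$R_{ab}=E_{ab}+r\delta_{ab},\qquad R_{a3}=w_a,\qquad R_{33}=s,$$

where $E_{aa}=0$, so that $R=2r+s$. Using $T_{3aa}=-T_{333}$, the three terms of (3.4) for $l=3$ are

$$
\begin{aligned}
&2E_{ab}T_{ab3}+(2r-\tfrac R4)T_{aa3}+2w_a(T_{a33}+T_{33a})+(2s-\tfrac R4)T_{333},\\
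&w_a(T_{bba}+T_{33a})+(s-\tfrac R4)(T_{aa3}+T_{333}),\\
&-E_{ab}T_{3ab}-2w_aT_{33a}+(r-s)T_{333}.
\end{aligned}
$$

Their sum is

$$
\tfrac12Q_3=E_{ab}(2T_{ab3}-T_{3ab})+\tfrac R2T_{aa3}+\tfrac32sT_{333}+w_a(2T_{a33}+T_{33a}+T_{bba}).
$$

Since also $T_{abb}=-T_{a33}$, this equals $\langle M,T\rangle$, where

$$
\begin{aligned}
M_{3ab}&=-E_{ab}-\tfrac s2\delta_{ab}, & M_{333}&=s,\\
M_{ab3}=M_{a3b}&=E_{ab}+\tfrac R4\delta_{ab}, & M_{33a}=M_{3a3}&=\tfrac12w_a,\\
M_{abc}&=\tfrac12(\delta_{ab}w_c+\delta_{ac}w_b)-w_a\delta_{bc}, & M_{a33}&=w_a .
\end{aligned}\tag{3.5}
$$

The tensor $M$ has the stated symmetries. The three rows of (3.5) contribute to $|M|^2$ the amounts

$$|E|^2+\tfrac32s^2,\qquad 2|E|^2+\tfrac14R^2+\tfrac12|w|^2,\qquad \tfrac52|w|^2 .$$

On the other hand,

$$|\operatorname{Ric}|^2=|E|^2+2r^2+2|w|^2+s^2,\qquad |G(\nu)|^2=|w|^2+(\tfrac s2-r)^2 .$$

It follows that

$$
3|\operatorname{Ric}|^2-|M|^2=3|w|^2+5r^2-rs+\tfrac54s^2=3|G(\nu)|^2+\tfrac12R^2 .
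$$

Completing the square in $|T|^2-\frac2{\sqrt3}\langle M,T\rangle$ now gives (3.3). ∎

**Proof of Theorem 1.5.** For $\delta>0$, set $u_\delta=\sqrt3\,\varepsilon-(|B|^2+\delta^2)^{1/2}$. By (2.2) and Lemmas 3.1 and 3.2,

$$\bigcirc u_\delta\ge\sqrt3\,S-|Q|\ge0,\qquad u_\delta(0)=-\delta .$$

On a singular flow, (3.2) and Lemma 2.2(b) show that $\varepsilon-\frac12R$ is bounded and that $|B|\le C_T(1+|R|)^{1/2}$. Hence $u_\delta$ is bounded below on $\mathcal M_{\le T}$. Lemma 2.2(a) gives $u_\delta\ge-\delta$, and letting $\delta\to0$ we obtain $|B|\le\sqrt3\,\varepsilon$.

Next, $\bigcirc v=2|\nabla H|^2$ gives $v\ge0$. The function $(H_++H_-)H-H_+H_--W$ is a bounded solution of the heat equation with nonnegative initial values. Its nonnegativity is the upper bound for $v$.

If $H$ is constant, then $v=0$. In that case (1.2) and (2.3) give

$$|J[g,K]|\le\varrho+\sqrt3\,\varepsilon\le\sqrt3\,\varrho[g,K].$$

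It remains to discuss equality on a smooth flow. Suppose that $u=\sqrt3\,\varepsilon-|B|$ vanishes at a point with $\beta=\beta_0>0$. As a uniform limit of supersolutions, $u$ dominates the heat evolution of its values at any earlier time. Positivity of the heat kernel then forces $u\equiv0$ on $\Sigma\times[0,\beta_0]$.

Assume that $\varepsilon>0$ throughout $\Sigma\times(0,\beta_0]$. Then $\nu=B/|B|$ is smooth there, and

$$0=\bigcirc u=\sqrt3\,S-\langle Q,\nu\rangle+|B|\,|\nabla\nu|^2 .$$

By (3.3), $\nu$ is parallel, $R=0$ and $T=M/\sqrt3$. The metric is locally the product of a line and a scalar-flat surface, so it is flat. Thus $M=T=0$ and $S=0$, which contradicts $\varepsilon>0$.

Hence $\varepsilon$ vanishes at some positive time. The strong maximum principle, applied to $\bigcirc\varepsilon=S\ge0$, gives $S=0$ at $\beta=0$. That is, $g$ is flat and $A$ is parallel. ∎

## 4. Conjugation along the constraint manifold

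**Proof of Theorem 1.6.** (i) The tensor $K_\theta$ has trace-free part $\theta A$ and trace $H_\theta=H+(1-\theta)(h-H)$. By (1.1) and (1.2),

$$
\begin{aligned}
\varrho[g,K_\theta]-\varrho&=\varepsilon-\tfrac13v+\tfrac12(1-\theta^2)|A|^2+\tfrac13(H_\theta^2-H^2),\\
J[g,K_\theta]-J&=\theta B-(1-\theta)J .
\end{aligned}
$$

Put $\delta=h-h_0>0$. Since $0<H_-\le H\le H_+$ along the flow, for $0\le\theta\le1$ we have

$$
H_\theta^2-H^2\ge2(1-\theta)H(h-H)\ge(1-\theta)\big[3H(H_+-H)+3J_++2H_-\delta\big].
$$

We also have $|J(\beta)|\le J_+$. The left side of (1.5) therefore exceeds the right side by at least

$$
\big(\varepsilon-\theta|B|\big)+\big[(1-\theta)H(H_+-H)-\tfrac13v\big]+\tfrac23(1-\theta)H_-\delta. \tag{4.1}
$$

If $\theta\le1/\sqrt3$, the first term is nonnegative by Theorem 1.5. The second is nonnegative because $v\le H(H_+-H)$ and $1-\theta>\frac13$.

For larger $\theta$, choose $\beta_0>0$ such that the flow is smooth on $\Sigma\times[0,\beta_0]$. On this set $|B|+\frac13v\le C_0\beta$ for some constant $C_0$. Hence (4.1) is at least $\frac23(1-\theta)H_-\delta-C_0\beta$. Set

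$$C=\max\Big\{\frac{3C_0}{2H_-\delta},\ \frac1{\beta_0}\Big\}.$$

Then $0\le\theta\le1-C\beta$ implies that $\beta\le\beta_0$ and that (4.1) is nonnegative. This proves (1.5).

Adding (2.3) to (1.5) gives the dominant energy condition. For $\theta(\beta)$ we may take any smooth function with values in $[1/\sqrt3,1]$ that starts at $1$ and stays below $\max\{1/\sqrt3,1-C\beta\}$.

(ii) Here $v=0$. The sources are $\varrho+\varepsilon+\frac12(1-\theta^2)|A|^2$ and $\theta(J+B)$, so the claim follows from (1.3) and (2.3). ∎

Contracting data, for which $H_+<0$, are covered by the time reversal $(K,J)\mapsto(-K,-J)$.

## 5. Optimality of the constant and of the heat operator

On $\mathbb R^3$ let $e=dx_1^2-dx_2^2$. Let $T^0=M/\sqrt3$, where $M$ is given by (3.5) with $\operatorname{Ric}=-2e$ and $\nu=\partial_3$. For this pair $(\operatorname{Ric},T^0)$ the right side of (3.3) vanishes, so

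$$
Q_3=\sqrt3\,S>0. \tag{5.1}
$$

By (3.5), $T^0_{ppq}=0$. The linear tensor field $L_{jq}(x)=x_pT^0_{pjq}$ is therefore trace-free and divergence-free.

**Proof of Theorem 1.7(i).** We realize (5.1), up to a small error, at a point where the matter almost vanishes to second order.

Let $\phi_0$ be the Newtonian potential of four small, smooth, spherically symmetric bodies of nonnegative density. Two have mass $\frac13$ and are centered at $(\pm1,0,0)$. The other two have mass $\frac16$ and are centered at $(0,0,\pm1)$. Outside the bodies, $\phi_0=\sum_i m_i/|x-x_i|$. Thus $\phi_0>0$ and $\Delta\phi_0\le0$. Near the origin $\phi_0$ is harmonic, with

$$\phi_0(0)=1,\qquad d\phi_0(0)=0,\qquad\nabla^2\phi_0(0)=e .$$

For small $\delta>0$, put $\sigma=\chi(|x|/\delta)L$, where $\chi$ is smooth, equals one on $[0,1]$ and vanishes on $[2,\infty)$. Then $\operatorname{div}\sigma$ is supported in $\delta\le|x|\le2\delta$ and is bounded uniformly in $\delta$.

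Choose a smooth $\zeta\ge0$ that is supported in $[\frac12,3]$ and equals one on $[1,2]$. Choose a constant $C_1\ge2\sup\phi_0^{-3}|\operatorname{div}\sigma|$ that is independent of $\delta$. Let $\psi\ge0$ be the decaying solution of

$$-8\Delta\psi=\phi_0^{-7}|\sigma|^2+C_1\zeta(|x|/\delta).$$

The 2-jet of $\psi$ at the origin is $O(\delta^2)$. For the first source this follows by scaling, because it has the form $\delta^2F_\delta(x/\delta)$, with $F_\delta$ bounded in $C^1$ and supported in a fixed ball. The potential of the second source is constant on $|x|<\delta/2$, and that constant is $O(\delta^2)$.

Set $\phi=\phi_0+\psi$, $g=\phi^4dx^2$ and $K=\phi^{-2}\sigma$. Near infinity, $\phi$ is harmonic and asymptotic to a positive multiple of $1/|x|$. Hence $(g,K)$ extends smoothly to $S^3$. With $\Lambda=0$, its sources are

$$
2\varrho=\phi^{-5}\big(-8\Delta\phi-\phi^{-7}|\sigma|^2\big),\qquad |J|_g=\phi^{-8}|\operatorname{div}\sigma| .
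$$

Since $\phi\ge\phi_0$, the dominant energy condition holds.

Near the origin we have $J=0$ and $2\varrho=\phi^{-5}(\phi_0^{-7}-\phi^{-7})|L|^2$. So $\varrho(0)=0$ and $K(0)=0$. As $\delta\to0$,

$$\Delta\varrho(0)\to0,\qquad\operatorname{Ric}(0)\to-2e,\qquad\nabla K(0)\to T^0 .$$

Now run the flow with $\delta$ fixed. At the origin $A(\beta)=O(\beta)$. By Lemma 3.1, for every fixed $\theta$ we have there

$$
\varrho[g,\theta A]=\beta(\Delta\varrho+S)+O(\beta^2),\qquad J[g,\theta A]=\theta\beta Q+O(\beta^2).
$$

Likewise $\varepsilon=\beta S+O(\beta^2)$ and $B=\beta Q+O(\beta^2)$. Let $\beta\to0$ first, and then $\delta\to0$. By (5.1) and Lemma 3.2,

$$\frac{|B|}{\varepsilon}\to\sqrt3,\qquad \frac{|J[g,\theta A]|}{\varrho[g,\theta A]}\to\sqrt3\,\theta .$$

All the assertions follow. ∎

**Proof of Theorem 1.7(ii).** Every germ $(g,K)$ with $\operatorname{tr}K=0$ extends to a closed manifold. The extension obeys the dominant energy condition when $\Lambda$ is sufficiently negative. To first order, $K(\beta)$ differs from the covariant heat flow by $\beta\,\mathcal EK$. Differentiating the assumed inequality at $\beta=0$ therefore gives, for every such germ,

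$$
\big|Q+\operatorname{div}\mathcal EK-d\operatorname{tr}\mathcal EK\big|\le\gamma\big(S-\langle K,\mathcal EK\rangle\big). \tag{5.2}
$$

We evaluate (5.2) at the origin of $\mathbb R^3$ on three families of germs.

First take $g$ flat and $K=(1\pm x_3^2)e$. The right side is $\mp4\gamma c_0$, so $c_0=0$.

Next take $g$ flat and $K$ a homogeneous cubic. The right side vanishes, and hence

$$c_1\Delta V-(c_1+2c_2)\,d\operatorname{div}V=0 .$$

The choice $K=x_3^3(dx_1\otimes dx_3+dx_3\otimes dx_1)$ gives $c_1=0$. The choice $K=x_1^3e$ then gives $c_2=0$.

Finally take $g=dx^2+O(|x|^3)$ and $K=K^0+O(|x|^3)$, with $K^0$ constant and trace-free. The curvature and $\nabla K$ vanish at the origin. The right side of (5.2) is again zero, so

$$
c_3K^0_{ij}\nabla_iR_{jl}-2(c_3+c_4)K^0_{ij}\nabla_lR_{ij}+(\tfrac12c_3+c_5)K^0_{jl}\nabla_jR=0 .
$$

For $g=dx^2-\frac13x_3^3e$ we have $\operatorname{Ric}=x_3e+O(|x|^2)$. With this metric, $K^0=dx_1\otimes dx_3+dx_3\otimes dx_1$ gives $c_3=0$, and $K^0=e$ then gives $c_4=0$. Any metric of the stated form with $dR(0)\ne0$ gives $c_5=0$.

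Thus $\mathcal E=0$, and $\gamma\ge\sqrt3$ follows from (i). ∎

**Proof of Theorem 1.7(iii).** For $H=0$, Lemma 3.1 holds in every dimension, so the inequality would imply $|Q|\le\gamma S$. When $n\ge4$, choose a metric germ with $\operatorname{Ric}=0$ and $\mathrm{Rm}\ne0$ at a point. For some unit vector $\nu$, the tensor

$$Y_{pjq}=(R_{jplq}+R_{qplj})\nu_l$$

is nonzero, since otherwise all sectional curvatures would vanish. It is symmetric and trace-free in $j,q$. Choose $A$ with $\nabla A=tY$ at that point. Then $\langle Q,\nu\rangle=t|Y|^2$, whereas $S=t^2|Y|^2$. Letting $t\to0^+$ gives a contradiction. ∎

## 6. Entropy and balance functionals

**Proof of Theorem 1.8.** If $\bigcirc^*\overline U=0$, then $\partial_\beta\,d\mu=-R\,d\mu$ and integration by parts give

$$
\frac d{d\beta}\int\langle U,\overline U\rangle\,d\mu=\int\langle\bigcirc U,\overline U\rangle\,d\mu. \tag{6.1}
$$

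Moreover, $\overline\varrho\ge|\overline J|$ for all $\eta$, by [4, Theorem 1.5].

(i) Put $U=(\varrho,J,K)$. The connections $D_\beta$ and $\nabla$ are metric and $\Phi$ is invariant. Therefore

$$\bigcirc\Phi(U)=-\sum_iD^2\Phi(\nabla_iU,\nabla_iU)\le0,$$

and (6.1) applies.

(ii) Write $\overline J=|\overline J|\nu$, with $\nu$ an arbitrary unit vector where $\overline J=0$. By (6.1), (3.1) and (3.3),

$$
\frac{d\mathcal B}{d\beta}=\int\Big[(\overline\varrho-|\overline J|)\,S+|\overline J|\Big(\Big|T-\frac M{\sqrt3}\Big|^2+|G(\nu)|^2+\frac{R^2}6\Big)\Big]d\mu\ \ge\ 0 .
$$

(iii) For $\eta>0$ the density $\overline\varrho$ is positive. Perelman's energy $\mathcal F=\int(R+|\nabla\ln\overline\varrho|^2)\,d\overline\varrho$ satisfies $d\mathcal F/d\beta\ge\frac23\mathcal F^2$ [15, §1]. Since $\mathcal F$ stays finite for $\beta<\beta^*$, we get

$$\int R\,d\overline\varrho\le\mathcal F\le\frac3{2\eta}.$$

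By (6.1), the integral $\int(\frac13W-\varrho)\,d\overline\varrho$ is constant. Integrating the first formula in (3.2) and dropping $-\frac12|A|^2$ gives the upper bound. The lower bound follows from (1.3). ∎

## 7. Conclusions

In dimension three, the failure of Ricci flow averaging to commute with the constraints has a definite structure. Apart from the variance of the mean curvature, it acts as a source of nonnegative energy whose momentum is at most $\sqrt3$ times that energy. This holds through singularities, and it allows the Ricci flow of any expanding data set to be followed on the constraint manifold.

The results have three limitations. *(i)* The undamped flow does not preserve the dominant energy condition itself, and Theorem 1.7 shows that the loss of $\sqrt3$ cannot be avoided within the family (1.6). *(ii)* The tensor $K(\beta)$ is no longer a linearized Ricci flow. We therefore do not claim for it the conservation laws and $\mathcal F$-stability statements of [4], which depend on the Lichnerowicz operator. *(iii)* Vacuum data generally acquire effective matter under the averaging, and we do not prescribe an equation of state for that matter.

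## References

1. R. Bamler and B. Kleiner, *Uniqueness and stability of Ricci flow through singularities*, Acta Math. 228 (2022), 1–215.
2. T. Buchert, *On average properties of inhomogeneous fluids in general relativity: dust cosmologies*, Gen. Rel. Grav. 32 (2000), 105–125.
3. G. Burnett, *The high-frequency limit in general relativity*, J. Math. Phys. 30 (1989), 90–96.
4. M. Carfora, *Ricci flow conjugated initial data sets for Einstein equations*, arXiv:1006.1500.
5. M. Carfora and T. Buchert, *Ricci flow deformation of cosmological initial data sets*, arXiv:0801.0553.
6. M. Carfora and A. Marzuoli, *Smoothing out spatially closed cosmologies*, Phys. Rev. Lett. 53 (1984), 2445.
7. M. Carfora and A. Marzuoli, *Einstein Constraints and Ricci Flow: A Geometrical Averaging of Initial Data Sets*, Springer, 2023.
8. B. Chow et al., *The Ricci Flow: Techniques and Applications, Part II*, Amer. Math. Soc., 2008.
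9. S. Green and R. Wald, *New framework for analyzing the effects of small scale inhomogeneities in cosmology*, Phys. Rev. D 83 (2011), 084020.
10. R. Hamilton, *Four-manifolds with positive curvature operator*, J. Differential Geom. 24 (1986), 153–179.
11. B. Kleiner and J. Lott, *Singular Ricci flows I*, Acta Math. 219 (2017), 65–134.
12. Y. Lai, *Producing 3d Ricci flows with non-negative Ricci curvature via singular Ricci flows*, arXiv:2004.05291.
13. Y. Li, *Gromov–Hausdorff convergence of time-slices of singular Ricci flows in dimension three*, arXiv:2606.13301.
14. R. Müller, *Ricci flow coupled with harmonic map flow*, arXiv:0912.2907.
15. G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.
16. W.-X. Shi, *Deforming the metric on complete Riemannian manifolds*, J. Differential Geom. 30 (1989), 223–301.
17. J. Tenan, *Stability of heat flow for small initial data sets*, arXiv:2612.36787.
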